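# Small Simplicial Models for the Common Knowledge of Faulty Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault, Kniazev, Ledent and Rajsbaum axiomatized distributed knowledge on three classes of simplicial models in which agents may die. Their proof produces infinite models, and it covers neither common knowledge nor the vertex-labelled (local) models used in distributed computing. We prove completeness with respect to *finite* models, for these three classes and their local versions, in a language that includes common distributed knowledge. More precisely, every consistent formula $\varphi$ has a model with $2^{O(|\varphi|)}$ simplexes, where the constant does not depend on the number of agents. This bound is optimal. We also show that satisfiability is EXPTIME-complete, and we extend completeness and the finite model property to communication patterns with crashes.

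## 1 Introduction

A simplicial model describes a distributed system by its local states. These are the vertices of a simplicial complex, and a global state is a simplex [12]. When processes can crash, the simplexes need not have the same dimension, and one has to decide which of them count as worlds.

Goubault, Kniazev, Ledent and Rajsbaum [10] consider three answers: the facets, all simplexes, or any set in between. Their main theorem gives a complete proof system for distributed knowledge in each case. It leaves a gap between the logic and its applications. The protocol complexes studied in [10] are finite and carry their atomic propositions on vertices. They evolve by communication, and the impossibility proofs about them use common knowledge. The completeness theorem accounts for none of these features.

**From infinite trees to finite complexes.** The proof in [10] starts from a *pseudo-model*, where each group of agents has its own indistinguishability relation, and unravels it into an infinite tree. A pseudo-model is easily made finite by filtration, but the result is not a simplicial complex. In a complex, whatever a group knows must be determined by the vertices of its members. The label of a world must also be determined by its vertices. If only facets are worlds, then no world may lie inside another. We have to meet these constraints while giving the vertices very little information.

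**Contributions.** Our main result (Theorem 19) concerns the three classes of [10] and their three local versions. For each of them:

> A formula $\varphi$ with common distributed knowledge is consistent if and only if it has a model in the class with at most $2^{c|\varphi|}$ simplexes, where $c$ is an absolute constant.

The exponent is optimal up to the value of $c$, already for two agents and individual knowledge (Theorem 22). Satisfiability is decidable in time $2^{O(|\varphi|)}$. It is EXPTIME-complete from two agents on, and from three agents on even in the language of [10] (Theorem 23). Finally, we axiomatize the update operation of [10] in the presence of common knowledge (Theorem 25).

Two devices replace unravelling. Each formula $D_B\theta$ is treated as a one-bit secret shared among the members of $B$. In addition, each vertex carries a bounded time-stamp, which lets a simplex recognize the purpose for which it was created. A simplex can contain only $O(\sqrt{|\varphi|})$ different stamps, and this keeps the exponent linear.

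**Related work.** The closest results are those of [10] and of its companion paper [11], whose simplicial complexes are also obtained as infinite trees. The three-valued logic axiomatized in [19] has a different semantics.

On $\mathbf{S5}$ Kripke models, Wáng and Ågotnes [22] proved completeness and EXPTIME-completeness for common and distributed knowledge. Baltag and Smets [2] introduced and axiomatized common distributed knowledge. Their decidability proof uses finite pseudo-models, as does the recent proof theory of [17].

Pseudo-models can be turned into finite Kripke models by copying constructions [1, 21], and Bjorndahl and Sink [6] use modular sums to make Kripke models proper. Our shared bits are an economical form of this idea. Distributed knowledge is also a kind of guarded quantification, so finite models are to be expected from the theory of the guarded fragment. There the size bounds are exponential for bounded width and doubly exponential in general [4, 9]. We know of no earlier bound with a linear exponent independent of the number of agents, even for $\mathbf{S5}$ (see Corollary 20).

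We borrow several standard tools: the treatment of induction rules by Kozen and Parikh [16], Pratt's elimination method [18], cyclic time-stamps in the style of Israeli and Li [13], and the independent families of Kleitman and Spencer [14]. The use of automata to reduce common knowledge after an update comes from [5, 15]. Reduction axioms for communication without crashes appear in [2, 3, 7].

**Plan of the paper.** Section 2 recalls the models, and Section 3 presents the logic. Section 4 associates a finite certificate with every consistent formula. Section 5 turns certificates into small models and proves completeness. Section 6 contains the lower bounds, and Section 7 treats dynamics.

## 2 Background on simplicial models

Fix a finite non-empty set $A$ of agents and a countably infinite set $\mathsf{AP}$ of atoms. A *group* is a non-empty subset of $A$. For local models, $\mathsf{AP}$ is partitioned into infinite sets $\mathsf{AP}_a$, and we say that $a$ *owns* the atoms of $\mathsf{AP}_a$.

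**Definition 1** ([10]). A *simplicial model* $\mathcal C=\langle V,S,\chi,W,\ell\rangle$ consists of:

- a simplicial complex $\langle V,S\rangle$, whose simplexes are non-empty;
- a colouring $\chi:V\to A$ that is injective on every simplex;
- a set $W\subseteq S$ of *worlds* containing all the facets;
- a labelling $\ell:W\to\mathscr P(\mathsf{AP})$.

The model is *minimal* if $W$ is the set of facets, and *maximal* if $W=S$. It is *local* if there are sets $\ell(v)\subseteq\mathsf{AP}_{\chi(v)}$ for $v \in V$ such that $\ell(w)=\bigcup_{v\in w}\ell(v)$ for all $w \in W$.

The agents in $\chi(w)$ are *alive* in $w$. For a group $B$, we write $w\sim_B w'$ when $B\subseteq\chi(w\cap w')$.

Throughout, $\mathcal K$ is one of **six classes**: all models, the minimal ones, the maximal ones, or the local models in one of these three classes. We speak accordingly of the *minimal case*, the *maximal case* and the *local case*.

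We often view a simplex $w$ as a partial function on $A$ with domain $\chi(w)$. Conversely, any labelled set $W$ of non-empty partial functions on $A$ defines a model. Its vertices are the pairs $(a,w(a))$, and its simplexes are the non-empty restrictions of members of $W$. This model is minimal when no member of $W$ properly extends another. It is maximal when $W$ is closed under non-empty restrictions.

## 3 Simplicial semantics of common distributed knowledge

### 3.1 Languages

We use a generalization of common knowledge that is preserved by the updates of Section 7.

**Definition 2.** The language $\mathcal L_{\mathrm{aut}}$ is given by
$$\varphi::=\bot\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid D_B\varphi\mid C_{N,i},$$
where $B$ is a group and $i$ is a state of an *automaton* $N$. An automaton has a finite set of states and a set $E$ of transitions $(i,B,j)$ labelled by groups. Each state $i$ carries a *guard* $U_i\subseteq A$ and a previously constructed formula $\psi_i$.

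Atoms are interpreted by $\ell$, and the Boolean connectives as usual. We have $\mathcal C,w\models D_B\varphi$ when $\varphi$ holds in every world $w'\sim_B w$.

A *configuration* of $N$ is a pair $(w,i)$ with $w\in W$ and $U_i\subseteq\chi(w)$. There is a *step* from a configuration $(w,i)$ to a configuration $(w',j)$ if $w\sim_B w'$ for some $(i,B,j)\in E$. We have $\mathcal C,w\models C_{N,i}$ when $\mathcal C,w'\models\psi_j$ for every configuration $(w',j)$ reachable from $(w,i)$ in zero or more steps. If $(w,i)$ is not a configuration, the formula is true.

**Example 3.** Let $\mathcal B$ be a family of groups. Take one state with empty guard and formula $\psi$, and a loop for each $B\in\mathcal B$. The resulting formula $C_{\mathcal B}\psi$ is *common distributed knowledge*: $\psi$ holds in all worlds reachable through faces coloured by members of $\mathcal B$. When $\mathcal B$ consists of singletons, this is ordinary common knowledge.

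Let $\mathcal L_{CD}$ be the fragment that uses only the automata of Example 3. The fragment $\mathcal L_D$ without automata is the language of [10].

The *length* $|\varphi|$ is the number of symbols of $\varphi$. Groups and automata are written out as lists, and each name counts as one symbol. We abbreviate
$$K_a\varphi:=D_{\{a\}}\varphi,\qquad \mathsf{alive}(B):=\neg D_B\bot,\qquad \mathsf{dead}(U):=\bigwedge_{a\in U}K_a\bot,$$
with $\mathsf{alive}(\emptyset):=\neg\bot$, and we write $B^c$ for $A\setminus B$.

### 3.2 Axiomatization

The system $\mathbf{SC}$ of [10] consists of propositional logic, necessitation for each $D_B$, and the following axioms.

- **K:** $D_B(\varphi\Rightarrow\psi)\Rightarrow(D_B\varphi\Rightarrow D_B\psi)$
- **B:** $\varphi\Rightarrow D_B\neg D_B\neg\varphi$
- **4:** $D_B\varphi\Rightarrow D_BD_B\varphi$
- **Mono:** $D_B\varphi\Rightarrow D_{B'}\varphi$, for $B\subseteq B'$
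- **Union:** $\mathsf{alive}(B)\wedge\mathsf{alive}(B')\Rightarrow\mathsf{alive}(B\cup B')$
- **NE:** $\bigvee_{a\in A}\mathsf{alive}(\{a\})$
- **P:** $\mathsf{alive}(B)\wedge\mathsf{dead}(B^c)\wedge\varphi\Rightarrow D_B(\mathsf{dead}(B^c)\Rightarrow\varphi)$

In the minimal, maximal and local cases we add, respectively:

- **Min:** $\mathsf{alive}(B)\wedge\mathsf{dead}(B^c)\Rightarrow D_B\,\mathsf{dead}(B^c)$
- **Max:** $\mathsf{alive}(B)\Rightarrow\neg D_B\neg\mathsf{dead}(B^c)$
- **Loc:** $p\Rightarrow\mathsf{alive}(\{a\})\wedge K_ap$, for $p\in\mathsf{AP}_a$

For an automaton $N$ and a family $\vec\theta=(\theta_j)$ of formulas indexed by its states, put
$$F_i(\vec\theta):=\mathsf{alive}(U_i)\Rightarrow\Big(\psi_i\wedge\bigwedge_{(i,B,j)\in E}D_B\theta_j\Big).$$
We add one axiom and one rule.

- **Fix:** $C_{N,i}\Rightarrow F_i\big((C_{N,j})_j\big)$
- **Ind:** if $\theta_j\Rightarrow F_j(\vec\theta)$ is a theorem for every state $j$, then so is $\theta_i\Rightarrow C_{N,i}$

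The resulting system is denoted $\mathbf{SC}_{\mathcal K}$. It may be taken in any of the three languages, with all instances drawn from that language. For $C_{\mathcal B}$, Fix and Ind are the usual fixed-point axiom and induction rule. In $\mathcal L_D$, the three non-local systems are those of [10].

**Proposition 4.** *$\mathbf{SC}_{\mathcal K}$ is sound for $\mathcal K$.*

*Proof.* The axioms from [10] express properties of the relations $\sim_B$, so their verification in [10, Section 3.3] applies to any language. Loc holds because the truth of $p\in\mathsf{AP}_a$ is read from the vertex of colour $a$. Fix holds because reachability is reflexive and transitive.

For Ind, suppose that the premises hold throughout a model and that $\theta_i$ holds in $w$. By induction along a path, $\theta_j$ holds in $w'$ for every configuration $(w',j)$ reachable from $(w,i)$. The premises then give $\psi_j$ in $w'$. ∎

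## 4 Certificates of consistency

### 4.1 Types and certificates

Fix a class $\mathcal K$, one of the three languages, and a formula $\varphi$. Let $\Sigma$ be the least set that contains $\varphi$ and has the following properties:

- it contains the immediate subformulas of its negations, conjunctions and $D$-formulas;
- if $C_{N,i}\in\Sigma$, then $\Sigma$ contains $C_{N,j}$ and $\psi_j$ for every state $j$;
- if $C_{N,i}\in\Sigma$, then $\Sigma$ contains $D_BC_{N,k}$ and $D_B\varepsilon_k$ for every transition $(j,B,k)$, where $\varepsilon_k:=\mathsf{alive}(U_k)\Rightarrow\psi_k$.

Each state and each transition contributes a bounded number of formulas, whose groups are written in the automaton. Hence
$$m:=|A|+|\Sigma|+\sum_{D_B\theta\in\Sigma}|B|=O(|\varphi|+|A|).$$

**Definition 5.** A *type* is a set $t\subseteq\Sigma$, together with a group $\chi(t)$, such that the following hold for formulas of $\Sigma$.

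- **(T1)** $\bot\notin t$; $\neg\theta\in t$ iff $\theta\notin t$; and $\theta\wedge\theta'\in t$ iff $\theta,\theta'\in t$.
- **(T2)** If $B\not\subseteq\chi(t)$, then $D_B\theta\in t$. If $B\subseteq\chi(t)$ and $D_B\theta\in t$, then $\theta\in t$.
- **(T3)** If $C_{N,i}\in t$ and $U_i\subseteq\chi(t)$, then $\psi_i\in t$ and $D_BC_{N,j}\in t$ for all $(i,B,j)\in E$.
- **(T4)** In the local case, if $p\in t\cap\mathsf{AP}_a$, then $a\in\chi(t)$.

Two types are equal when they have the same formulas and the same group. By (T1) and (T2), $\varepsilon_k\notin t$ holds exactly when $U_k\subseteq\chi(t)$ and $\psi_k\notin t$.

A *secret* is a formula $\sigma=D_B\theta$ of $\Sigma$, and its group is $g(\sigma)=B$. In the local case, each $p\in\Sigma\cap\mathsf{AP}_a$ is also a secret, with $g(p)=\{a\}$. For $U\subseteq\chi(t)$, let
$$t[U]=\{\sigma\in t\mid\sigma\text{ is a secret and }g(\sigma)\subseteq U\}.$$

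We write $t\approx_B u$ when:

1. $B\subseteq\chi(t)\cap\chi(u)$ and $t[B]=u[B]$;
2. if $\chi(t)=\chi(u)=B$, then $t=u$;
3. in the minimal case, if $\chi(t)=B$ or $\chi(u)=B$, then $t=u$.

Given a set $Q$ of types and an automaton $N$ occurring in $\Sigma$, define configurations $(t,i)$ with $t\in Q$, and steps between them, as in Section 3.1, using $\approx_B$ in place of $\sim_B$. Let $d(t,i)$ be the least number of steps from $(t,i)$ to a configuration $(u,j)$ with $\psi_j\notin u$. We put $d(t,i)=\infty$ if there is no such path, and in particular if $(t,i)$ is not a configuration.

**Definition 6.** A set $Q$ of types is a *certificate* if every $t\in Q$ satisfies the following.

- **(Q1)** If $D_B\theta\in\Sigma\setminus t$, there is $u\in Q$ with $t\approx_Bu$ and $\theta\notin u$.
- **(Q2)** If $C_{N,i}\in\Sigma\setminus t$, then $d(t,i)<\infty$.
- **(Q3)** In the maximal case, for every group $U\subseteq\chi(t)$ there is $u\in Q$ with $\chi(u)=U$ and $u[U]=t[U]$.

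It is a certificate *for $\varphi$* if some $t_0\in Q$ contains $\varphi$.

**Lemma 7.** *If $d(t,i)<\infty$, then $C_{N,i}\notin t$.*

*Proof.* We use induction on $d(t,i)$. At distance $0$, this is (T3). Otherwise, let a shortest path begin with a step to $(u,j)$ along $(i,B,j)$. Then $C_{N,j}\notin u$, so $D_BC_{N,j}\notin u$ by (T2). This formula is a secret, so it is not in $t$ either. We conclude by (T3). ∎

### 4.2 The canonical certificate

**Proposition 8.** *If $\varphi$ is consistent in $\mathbf{SC}_{\mathcal K}$, there is a certificate for $\varphi$.*

*Proof.* Let $\Gamma,\Delta$ range over maximal consistent sets. Put $\chi(\Gamma)=\{a\mid\mathsf{alive}(\{a\})\in\Gamma\}$, which is non-empty by NE. Write $\Gamma\sim_B\Delta$ when $D_B\theta\in\Gamma$ implies $\theta\in\Delta$ for all $\theta$. We need four facts about this canonical pseudo-model.

(a) $D_B\theta\in\Gamma$ iff $\theta\in\Delta$ whenever $\Gamma\sim_B\Delta$. This is the usual consequence of K, necessitation and Lindenbaum's lemma.

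(b) The relation $\sim_B$ is symmetric and transitive by B and 4. It is contained in $\sim_H$ for every group $H\subseteq B$, by Mono. By (a), $\Gamma$ has a $\sim_B$-neighbour iff $\mathsf{alive}(B)\in\Gamma$. By Mono and Union, this means that $B\subseteq\chi(\Gamma)$. In that case $\Gamma\sim_B\Gamma$.

(c) If $\Gamma\sim_B\Delta$, then $\Gamma$ and $\Delta$ contain the same secrets $\sigma$ with $g(\sigma)\subseteq B$. For $D$-formulas, this follows from (a) and (b). For atoms, it follows from Loc and (b).

(d) If $\Gamma\sim_B\Delta$ and $\chi(\Gamma)=\chi(\Delta)=B$, then P gives $\Gamma\subseteq\Delta$, so $\Gamma=\Delta$. In the minimal case, $\Gamma\sim_B\Delta$ and $\chi(\Gamma)=B$ already imply $\chi(\Delta)=B$, by Min.

Let $t_\Gamma$ be $\Gamma\cap\Sigma$ with the group $\chi(\Gamma)$. It is a type by (a), (b), Fix and Loc. Let $Q$ be the set of all $t_\Gamma$. One of its members contains $\varphi$.

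By (b)–(d), $\Gamma\sim_B\Delta$ implies $t_\Gamma\approx_Bt_\Delta$. So (Q1) follows from (a). In the maximal case, Max and (a) give, for each group $U\subseteq\chi(\Gamma)$, a set $\Delta\sim_U\Gamma$ with $\chi(\Delta)=U$. Together with (c), this proves (Q3).

For (Q2), describe each $t\in Q$ by the formula
$$\delta_t:=\mathsf{alive}(\chi(t))\wedge\mathsf{dead}(\chi(t)^c)\wedge\bigwedge_{\theta\in t}\theta\wedge\bigwedge_{\theta\in\Sigma\setminus t}\neg\theta .$$
Let $\theta_i$ be the disjunction of the $\delta_t$ with $d(t,i)=\infty$. Thus $\theta_i\in\Gamma$ iff $d(t_\Gamma,i)=\infty$.

Suppose that $\Gamma$ contains $\theta_i$ and $\mathsf{alive}(U_i)$. Then $\psi_i\in\Gamma$, since otherwise $d(t_\Gamma,i)=0$. If $(i,B,j)\in E$ and $\Gamma\sim_B\Delta$, then $d(t_\Delta,j)=\infty$, since otherwise $d(t_\Gamma,i)$ would be finite. Hence $D_B\theta_j\in\Gamma$ by (a).

So $\theta_i\Rightarrow F_i(\vec\theta)$ belongs to every $\Gamma$, and is a theorem. By Ind, $\theta_i\Rightarrow C_{N,i}$ is a theorem, which gives (Q2). ∎

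## 5 Completeness results

Fix a certificate $Q$ and a type $t_0\in Q$ containing $\varphi$. We build a model in $\mathcal K$ with $2^{O(m)}$ simplexes.

### 5.1 Time-stamps

A *request* is either a formula $\rho=D_B\theta$ of $\Sigma$, with $g(\rho)=B$, or a special symbol $*$, with $g(*)=\emptyset$. Let $R$ be the set of requests. Then $|R|\le m$ and $\sum_{\rho\in R}|g(\rho)|\le m$. Put $J=\lfloor\sqrt{2m}\rfloor+1$.

Fix a family $\mathcal F$ of $2^{O(\sqrt m)}$ functions $R\to\mathbb Z_3$ such that every partial function $R\rightharpoonup\mathbb Z_3$ defined on at most $J$ points extends to a member of $\mathcal F$.

Such a family exists. There are at most $(3m+1)^J$ partial functions to consider. The probability that $n$ independent uniformly random functions all fail to extend a given one is at most $\exp(-n3^{-J})$. By the union bound, any $n>3^JJ\ln(3m+1)$ suffices.

A *stamp* is a triple $\tau=(\rho,k,f)$, consisting of a request $\rho$, a *size* $k\in\{1,\dots,|A|\}$ and a function $f\in\mathcal F$. We put $g(\tau)=g(\rho)$. We say that $(\rho,k,f)$ *beats* $(\rho',k',f')$ if
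$$f(\rho')-f'(\rho)=1\quad\text{in }\mathbb Z_3 .$$
No stamp beats itself, and no two stamps beat each other.

**Definition 9.** A *stack* is a partial function $z$ from agents to stamps whose distinct values can be listed as $\tau_1,\dots,\tau_j$ so that, whenever $z(a)=\tau_i$:

- $a\notin g(\tau_i)$;
- for every $l>i$, we have $a\in g(\tau_l)$ and $\tau_l$ beats $\tau_i$.

The list is unique. If $z$ is non-empty, its *top* is $\tau_j$. A non-empty stack is *full* if the size of its top equals the number of agents in its domain. It is *tight* if it is full and none of its non-empty proper restrictions is full.

Intuitively, $\tau_l$ was issued when the group $g(\tau_l)$ kept its vertices and all other living agents received new ones. Every restriction of a stack is a stack.

**Lemma 10.** *A stack contains at most $J$ distinct stamps, and these have distinct requests. There are $2^{O(m)}$ stacks.*

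*Proof.* For $i<l$, an agent holding $\tau_i$ belongs to $g(\tau_l)\setminus g(\tau_i)$. So the requests are distinct, and $|g(\tau_l)|\ge l-1$. Summing over $l$ gives $j(j-1)/2\le m$, and hence $j\le J$.

A stack is determined by its domain and its list, because $z(a)$ is the last $\tau_i$ with $a\notin g(\tau_i)$. There are at most $m^2|\mathcal F|=2^{O(\sqrt m)}$ stamps. The number of stacks is therefore at most $2^{|A|}\big(2^{O(\sqrt m)}\big)^J=2^{O(m)}$. ∎

**Lemma 11.** *Let $\rho$ be a request, let $z$ be a stack with domain $g(\rho)$, and let $g(\rho)\subsetneq U\subseteq A$. Then $z$ extends to a stack $z'$ with domain $U$ whose top has request $\rho$. If no non-empty restriction of $z$, including $z$ itself, is full, then $z'$ can be chosen tight.*

*Proof.* Let $\tau_l=(\rho_l,k_l,f_l)$ be the stamps of $z$. By Lemma 10, there is $f\in\mathcal F$ with $f(\rho_l)=f_l(\rho)+1$ for all $l$. The stamp $\tau=(\rho,|U|,f)$ beats every $\tau_l$. Give it to all agents in $U\setminus g(\rho)$. Appending $\tau$ to the list of $z$ shows that the result $z'$ is a stack, and it is full.

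A non-empty proper restriction of $z'$ is either a restriction of $z$, or has top $\tau$ and fewer than $|U|$ agents. This proves the last claim. ∎

### 5.2 Sharing the secrets

A *tuple* $x$ is a function on a group $\chi(x)$. It gives each $a\in\chi(x)$ a stamp, and a bit $x_a(\sigma)\in\mathbb Z_2$ for every secret $\sigma$ with $a\in g(\sigma)$. The stamps must form a stack.

Non-empty restrictions of tuples are tuples. Since $\sum_\sigma|g(\sigma)|\le m$, Lemma 10 shows that there are $2^{O(m)}$ tuples.

For $B\subseteq\chi(x)$, the secrets that $B$ reconstructs from its bits are
$$x[B]=\Big\{\sigma\ \Big|\ g(\sigma)\subseteq B\text{ and }\sum_{a\in g(\sigma)}x_a(\sigma)=1\Big\}.$$
This set depends only on the restriction $x|_B$. A type $t$ *fits* $x$ if $\chi(t)=\chi(x)$ and $t[B]=x[B]$ for all $B\subseteq\chi(x)$.

Several types may fit the same tuple, and the top stamp will choose among them. Let $\rho=D_B\theta$ be a request and $s$ a set of secrets. A *candidate* for $(\rho,s)$ is a type $u\in Q$ such that
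$$B\subsetneq\chi(u),\qquad u[B]=s,\qquad\theta\notin u .$$
If there is a candidate, fix one and call it $T(\rho,s)$. When $\theta=C_{N,j}$, choose it so as to minimize $d(u,j)$. Put also $T(*,\emptyset)=t_0$.

**Definition 12.** The worlds of $\mathcal C_Q$ are the tuples fitted by some type of $Q$. In the minimal case, we also require their stacks to be tight.

Let $x$ be a world, and let $\rho$ be the request of its top stamp. If $g(\rho)\subseteq\chi(x)$, and $T(\rho,x[g(\rho)])$ is defined and fits $x$, let $\pi(x)$ be this type. Otherwise, let $\pi(x)$ be any type of $Q$ that fits $x$. The labelling is $\ell(x)=\pi(x)\cap\mathsf{AP}$.

**Lemma 13.** *The model $\mathcal C_Q$ belongs to $\mathcal K$ and has $2^{O(m)}$ simplexes.*

*Proof.* Every simplex is a tuple, which gives the bound. In the minimal case, a tight stack does not properly extend another tight stack. In the maximal case, (Q3) shows that non-empty restrictions of worlds are worlds.

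In the local case, label the vertex of $a$ in $x$ by the atoms $p\in\Sigma\cap\mathsf{AP}_a$ with $x_a(p)=1$. Since $\pi(x)$ fits $x$ and satisfies (T4), the union of these labels is $\ell(x)$. ∎

**Lemma 14.** *Some world $y$ has $\pi(y)=t_0$. Moreover, let $x$ be a world and $\rho=D_B\theta$ a request with $B\subseteq\chi(x)$, where the inclusion is strict in the minimal case. If $(\rho,x[B])$ has a candidate, then there is a world $y\sim_Bx$ with $\pi(y)=T(\rho,x[B])$.*

*Proof.* Let $u=T(\rho,x[B])$. We extend $x|_B$ to a tuple $y$ on $\chi(u)$, taking the stamps from Lemma 11. In the minimal case, $x$ is tight and $B\ne\chi(x)$, so the new stack can be chosen tight.

Now consider a secret $\sigma$ with $g(\sigma)\subseteq\chi(u)$. If $g(\sigma)\subseteq B$, its bits already have the value prescribed by $u$, since $u[B]=x[B]$. Otherwise, some agent of $g(\sigma)$ lies outside $B$, and we choose its bit so that the sum is $1$ iff $\sigma\in u$. Different secrets use different bits, so these choices are independent. The remaining bits are arbitrary.

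Thus $u$ fits $y$, and $y$ is a world. Its top has request $\rho$, and $y[B]=x[B]$. Hence $\pi(y)=u$. The same argument, starting from the empty stack and the request $*$, proves the first claim. ∎

### 5.3 Proofs of completeness

Lemma 14 only produces worlds in which some agent outside $B$ is alive. The next two lemmas also deal with witnesses in which exactly the agents of $B$ are alive. Such a witness cannot be created afresh, because it has to be the face $x|_B$.

**Lemma 15.** *If $x$ is a world and $D_B\theta\in\Sigma\setminus\pi(x)$, there is a world $y\sim_Bx$ with $\theta\notin\pi(y)$.*

*Proof.* Let $t=\pi(x)$. By (Q1), there is $u\in Q$ with $t\approx_Bu$ and $\theta\notin u$. If $u=t$, take $y=x$.

Assume $u\neq t$. In the minimal case, $B$ is then strictly contained in both $\chi(t)$ and $\chi(u)$, so $u$ is a candidate for $(D_B\theta,x[B])$. In every case, if there is a candidate, Lemma 14 provides $y$.

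Suppose that there is none. Then we are not in the minimal case, and $\chi(u)=B$. So $u$ fits $h=x|_B$, and $h$ is a world. The type $t'=\pi(h)$ satisfies $t'[B]=t[B]$, so $D_B\theta\notin t'$. By (Q1), there is $u'\in Q$ with $t'\approx_Bu'$ and $\theta\notin u'$. Since $u'$ is not a candidate, $\chi(u')=B=\chi(t')$. Therefore $u'=t'$, and we can take $y=h$. ∎

**Lemma 16.** *If $x$ is a world and $d(\pi(x),i)<\infty$, then some configuration $(y,j)$ with $\psi_j\notin\pi(y)$ is reachable from $(x,i)$ in $\mathcal C_Q$.*

*Proof.* Let $t=\pi(x)$. We use induction on $n=d(t,i)$, the case $n=0$ being immediate. For $n\geq1$, let a shortest path begin with a step to $(u,j)$ along $(i,B,j)$. Thus $t\approx_Bu$ and $d(u,j)=n-1$.

If $n=1$, then $\varepsilon_j\notin u$. So the secret $D_B\varepsilon_j$ belongs neither to $u$ nor to $t$. Lemma 15 gives $y\sim_Bx$ with $\varepsilon_j\notin\pi(y)$, and $(y,j)$ is the required configuration.

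Let $n\ge2$. It suffices to find a world $y\sim_Bx$ with $d(\pi(y),j)\le n-1$. Indeed, $(y,j)$ is then a configuration one step from $(x,i)$, and the induction hypothesis applies to it. There are three cases.

- *$u=t$.* Take $y=x$.
- *$u\ne t$ and $\chi(u)=B$.* Then we are not in the minimal case, and $B\subsetneq\chi(t)$. Let the second step of the path lead to $(u',k)$ along $(j,B',k)$. Both $U_j$ and $B'$ are contained in $\chi(u)=B$. So $(t,j)$ is a configuration, $t[B']=u[B']=u'[B']$, and $\chi(t)\ne B'$. It follows that $t\approx_{B'}u'$, and hence $d(t,j)\le n-1$. Take $y=x$.
- *$u\neq t$ and $B\subsetneq\chi(u)$.* By Lemma 7, $u$ is a candidate for $(D_BC_{N,j},x[B])$. In the minimal case, we also have $B\subsetneq\chi(x)$. Lemma 14 gives $y\sim_Bx$ such that $\pi(y)$ is a candidate of least distance. Hence $d(\pi(y),j)\le d(u,j)=n-1$. ∎

**Lemma 17** (Truth Lemma). *For all $\theta\in\Sigma$ and all worlds $x$, we have $\mathcal C_Q,x\models\theta$ iff $\theta\in\pi(x)$.*

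*Proof.* If $x\sim_By$, then $x[B]=y[B]$, so $\pi(x)$ and $\pi(y)$ agree on the secrets with group $B$. By (T2),
$$D_B\theta\in\pi(x)\text{ and }x\sim_By\quad\text{imply}\quad\theta\in\pi(y).\tag{1}$$

We proceed by structural induction. Atoms and Boolean connectives are immediate. The case of $D_B\theta$ follows from (1) and Lemma 15.

Suppose that $C_{N,i}\in\pi(x)$. By (T3) and (1), every configuration $(y,j)$ reachable from $(x,i)$ has $C_{N,j}\in\pi(y)$, and hence $\psi_j\in\pi(y)$. If instead $C_{N,i}\notin\pi(x)$, then (Q2) and Lemma 16 give a reachable configuration $(y,j)$ with $\psi_j\notin\pi(y)$. In both cases, we conclude by the induction hypothesis for the formulas $\psi_j$. ∎

It remains to remove $|A|$ from the bound. Let $A_\varphi$ consist of the agents that occur in $\varphi$ or, in the local case, own one of its atoms. If $A_\varphi=A$, put $A'=A$. Otherwise, put $A'=A_\varphi\cup\{e\}$ for some agent $e\in A\setminus A_\varphi$.

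**Lemma 18.** *If $\varphi$ is satisfiable in $\mathcal K$, it is satisfiable in the corresponding class over $A'$. Every model in the latter class is also a model in $\mathcal K$.*

*Proof.* For the second claim, regard the agents outside $A'$ as always dead.

For the first, assume $A_\varphi\ne A$. Replace each world $w$ by a partial function $w'$ that agrees with $w$ on $A_\varphi$. If the restriction of $w$ to $A\setminus A_\varphi$ is non-empty, let $w'(e)$ be that restriction. Keep only the atoms of $\varphi$ in the labels.

The map $w\mapsto w'$ is injective and reflects inclusion. Every non-empty restriction of $w'$ comes from a restriction of $w$. So the new model is minimal, maximal or local whenever the old one is. The relations $\sim_B$ for $B\subseteq A_\varphi$ and the status of the agents in $A_\varphi$ are unchanged, and so is the truth of $\varphi$. ∎

**Theorem 19.** *There is an absolute constant $c$ with the following property. Let $A$ be any finite non-empty set of agents, let $\mathcal K$ be any of the six classes, and let $\varphi$ be a formula of $\mathcal L_D$, $\mathcal L_{CD}$ or $\mathcal L_{\mathrm{aut}}$. The following are equivalent.*

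1. *$\varphi$ is consistent in $\mathbf{SC}_{\mathcal K}$, taken in that language.*
2. *$\varphi$ is satisfiable in $\mathcal K$.*
3. *$\varphi$ is satisfiable in a model of $\mathcal K$ with at most $2^{c|\varphi|}$ simplexes.*

*In particular, $\mathbf{SC}_{\mathcal K}$ is sound and complete for the finite models of $\mathcal K$.*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by Proposition 4. Assume (1). Proposition 8 gives a certificate for $\varphi$. By Lemmas 13, 14 and 17, $\varphi$ has a model in $\mathcal K$ with $2^{O(|\varphi|+|A|)}$ simplexes. This proves (2).

Assume (2). By Lemma 18 and soundness, $\varphi$ is consistent over $A'$. Since $|A'|\le|\varphi|+1$, the same construction over $A'$ gives (3). ∎

The bound carries over to the classical semantics, where $D_B$ is interpreted by an intersection of equivalence relations.

**Corollary 20.** *If $\varphi\in\mathcal L_{CD}$ is satisfiable in an $\mathbf{S5}$ Kripke model, it is satisfiable in one with $2^{O(|\varphi|)}$ worlds.*

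*Proof.* Let $B$ be the set of agents of $\varphi$, which we may assume non-empty. Add an agent whose relation is the identity, and represent each world by its tuple of equivalence classes. This gives a simplicial model of $\varphi\wedge C_{\{\{a\}\mid a\in B\}}\,\mathsf{alive}(B)$.

Take a small model of this formula by Theorem 19. Keep the worlds reachable from the satisfying world through the relations $\sim_a$ with $a\in B$. On this set these are equivalence relations, and $\varphi$ remains true. Give the other agents the identity relation. ∎

## 6 Optimality and complexity

Both lower bounds use an encoding of the basic modal logic, with one modality $\Box$, on arbitrary directed Kripke models. Fix two agents $a,b$ and a fresh atom $o$.

For each atom $p$, choose distinct atoms $p_a$ and $p_b$, owned by $a$ and $b$ in the local case, and different for different $p$. Let $p^\circ$ be their exclusive or. Put
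$$\mathsf{node}:=\mathsf{alive}(\{a\})\wedge\mathsf{alive}(\{b\})\wedge\neg o^\circ,\qquad \mathsf{arrow}:=\mathsf{alive}(\{a\})\wedge\mathsf{alive}(\{b\})\wedge o^\circ .$$
Extend the translation through the Boolean connectives, and by
$$(\Box\theta)^\circ:=K_a\big(\mathsf{arrow}\Rightarrow K_b(\mathsf{node}\Rightarrow\theta^\circ)\big).$$
It increases length by at most a constant factor.

A simplicial model $\mathcal C$ determines a Kripke model $M(\mathcal C)$. Its points are the worlds that satisfy $\mathsf{node}$. There is an edge from $w$ to $w'$ if $w\sim_{\{a\}}y\sim_{\{b\}}w'$ for some world $y$ satisfying $\mathsf{arrow}$. An atom $p$ holds at $w$ if $p^\circ$ does. By construction, $M(\mathcal C),w\models\theta$ iff $\mathcal C,w\models\theta^\circ$.

**Lemma 21.** *For every Kripke model $M$ over finitely many atoms, there is $\mathcal C\in\mathcal K$ with a surjective bounded morphism $M(\mathcal C)\to M$ over those atoms.*

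*Proof.* An *item* $\iota$ is a point or an edge of $M$. It has a source $\alpha(\iota)$ and a target $\beta(\iota)$, both equal to $\iota$ if it is a point. Give it a bit vector $\nu(\iota)$, indexed by the atoms and by $o$. For a point, this is its valuation, with $o$ false. For an edge, only $o$ is true.

For each item $\iota$ and each bit vector $r$, take a world $\langle\iota,r\rangle$ with $a$-vertex $(\alpha(\iota),r)$ and $b$-vertex $(\beta(\iota),r+\nu(\iota))$. The vector in a vertex specifies its atoms $p_a$ or $p_b$. This model is local and minimal. In the maximal case, add the vertices as worlds; they satisfy neither $\mathsf{node}$ nor $\mathsf{arrow}$.

The truth value of $p^\circ$ in $\langle\iota,r\rangle$ is $\nu(\iota)(p)$. So the points of $M(\mathcal C)$ are the worlds $\langle u,r\rangle$, where $u$ is a point of $M$. The successors of $\langle u,r\rangle$ are the worlds $\langle v,r+\nu((u,v))+\nu(v)\rangle$, one for each edge $(u,v)$. Hence $\langle u,r\rangle\mapsto u$ is the required morphism. ∎

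**Theorem 22.** *There are formulas $\varphi_n$ of length $O(n)$, using only $K_a$, $K_b$ and six atoms, that are satisfiable in each of the six classes and have no model with fewer than $2^n$ worlds.*

*Proof.* Put
$$\theta_n:=\Diamond p\wedge\Diamond\neg p\wedge(p\Rightarrow\Box^nq)\wedge(\neg p\Rightarrow\Box^n\neg q),$$
$$\varphi_n:=\mathsf{node}\wedge(K_aK_b)^{2n}(\mathsf{node}\Rightarrow\theta_n^\circ).$$
Consider the Kripke model on bit strings $(r_0,\dots,r_n)$, with edges to $(r_1,\dots,r_n,0)$ and $(r_1,\dots,r_n,1)$. Let $p$ mean $r_n=1$ and let $q$ mean $r_0=1$. Then $\theta_n$ holds everywhere, so $\varphi_n$ is satisfiable by Lemma 21.

Conversely, let $\mathcal C,w_0\models\varphi_n$. Since $a$ and $b$ are alive in all nodes, $\theta_n$ holds at every point of $M(\mathcal C)$ within $2n$ steps of $w_0$. Each string $\gamma\in\{0,1\}^n$ therefore gives a path $w_0,\dots,w_n$ on which $p$ holds at $w_i$ iff $\gamma_i=1$, for $1\le i\le n$.

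This path can be continued for $n$ more steps. On any continuation, $q$ holds at $w_{n+i}$ iff $\gamma_i=1$. So $w_n$ determines $\gamma$, and there are at least $2^n$ worlds. ∎

For the next result we use the following known fact [8, 20]. Given basic modal formulas $\theta$ and $\psi$, it is EXPTIME-hard to decide whether some Kripke model satisfies $\theta$ everywhere and $\psi$ somewhere.

**Theorem 23.** *In each of the six classes, satisfiability of $\varphi\in\mathcal L_{\mathrm{aut}}$ is decidable in deterministic time $2^{O(|\varphi|)}$, uniformly in the set of agents. It is EXPTIME-complete for $\mathcal L_{CD}$ and $\mathcal L_{\mathrm{aut}}$ when $|A|\ge2$, and for $\mathcal L_D$ when $|A|\ge3$.*

*Proof.* By Lemma 18, we may assume $m=O(|\varphi|)$. By Sections 4 and 5, $\varphi$ is satisfiable iff it has a certificate.

Start with the set of all types, of which there are at most $2^m$. Repeatedly delete a type that violates (Q1), (Q2) or (Q3) relative to the current set. These conditions are monotone in $Q$, so no member of any certificate is ever deleted. The final set is thus the largest certificate, and we check whether one of its members contains $\varphi$. Each round takes time polynomial in $2^m$.

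For hardness with two agents, map $(\theta,\psi)$ to
$$\mathsf{node}\wedge\psi^\circ\wedge C_{\{\{a\},\{b\}\}}(\mathsf{node}\Rightarrow\theta^\circ).$$
If this formula holds at $w$, the submodel of $M(\mathcal C)$ generated by $w$ satisfies $\theta$ everywhere and $\psi$ at $w$. The converse follows from Lemma 21.

With a third agent $e$, use $D_{\{a,e\}}$ and $D_{\{b,e\}}$ in place of $K_a$ and $K_b$ in the translation of $\Box$. Map $(\theta,\psi)$ to
$$\mathsf{node}\wedge\mathsf{alive}(\{e\})\wedge\psi^\circ\wedge K_e(\mathsf{node}\Rightarrow\theta^\circ).$$
Given a model, form $M(\mathcal C)$ from the worlds that contain the $e$-vertex of the satisfying world. Conversely, add one common $e$-vertex to all the worlds $\langle\iota,r\rangle$ of Lemma 21, and include all faces as worlds in the maximal case. The argument is otherwise unchanged. ∎

## 7 Dynamics: communication pattern models

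In this section, $\mathcal K$ is one of the three local classes. We recall the update of [10, Section 6].

A *communication graph* is a relation $G\subseteq A\times A$. Let $\chi(G)$ be the set of agents with a loop, which we assume non-empty. These agents survive the round. Let $\mathrm{snd}(G)$ be the set of agents with an outgoing edge, and let $\mathrm{in}_G(B)$ be the set of agents with an edge into $B$. A *communication pattern* $P$ is a set of communication graphs.

The graph $G$ is *compatible* with $w$ when $\mathrm{snd}(G)\subseteq\chi(w)$. This is expressed by $\mathsf{pre}_G:=\mathsf{alive}(\mathrm{snd}(G))$. In that case, $w\odot G$ is the simplex that gives each $a\in\chi(G)$ the vertex
$$\big(w(a),\,w|_{\mathrm{in}_G(\{a\})}\big),$$
labelled as $w(a)$ is. These simplexes, for $G\in P$, are the worlds of a local model $\mathcal C\odot P$.

We extend $\mathcal L_{\mathrm{aut}}$ with modalities $[P,G]$ for $G\in P$. The formula $[P,G]\theta$ holds in $w$ if $G$ is incompatible with $w$, or if $\mathcal C\odot P,w\odot G\models\theta$.

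Write $G\equiv_BG'$ when $B\subseteq\chi(G)\cap\chi(G')$ and $\mathrm{in}_G(\{a\})=\mathrm{in}_{G'}(\{a\})$ for all $a\in B$. Comparing vertices gives, for compatible pairs,
$$w\odot G\sim_Bw'\odot G'\quad\text{iff}\quad G\equiv_BG'\text{ and }w\sim_{\mathrm{in}_G(B)}w'.\tag{2}$$

For an automaton $N$, define $N\odot P$ as follows. Its states are the pairs $(j,G)$ with $G\in P$ and $U_j\subseteq\chi(G)$. Such a state has guard $\mathrm{snd}(G)$ and formula $[P,G]\psi_j$. There is a transition from $(j,G)$ to $(k,G')$, labelled $\mathrm{in}_G(B)$, whenever $(j,B,k)\in E$ and $G\equiv_BG'$.

**Proposition 24.** *The following equivalences hold in all local models.*

1. $[P,G]\bot\Leftrightarrow\neg\mathsf{pre}_G$.
2. $[P,G]p\Leftrightarrow(\mathsf{pre}_G\Rightarrow p)$ *if the owner of $p$ is in $\chi(G)$, and* $[P,G]p\Leftrightarrow\neg\mathsf{pre}_G$ *otherwise.*
3. $[P,G]\neg\theta\Leftrightarrow(\mathsf{pre}_G\Rightarrow\neg[P,G]\theta)$.
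4. $[P,G](\theta\wedge\theta')\Leftrightarrow[P,G]\theta\wedge[P,G]\theta'$.
5. $[P,G]D_B\theta\Leftrightarrow\big(\mathsf{pre}_G\Rightarrow\bigwedge_{G'\in P,\ G'\equiv_BG}D_{\mathrm{in}_G(B)}[P,G']\theta\big)$.
6. $[P,G]C_{N,i}\Leftrightarrow C_{N\odot P,(i,G)}$ *if $U_i\subseteq\chi(G)$, and* $[P,G]C_{N,i}\Leftrightarrow\neg\bot$ *otherwise.*

*Proof.* Items 1–4 follow from the definitions, and item 5 follows from (2).

In item 6, both sides are true if $U_i\not\subseteq\chi(G)$ or if $G$ is incompatible with the world. For the remaining case, consider the map
$$(w,(j,G'))\longmapsto(w\odot G',j).$$
It sends the configurations of $N\odot P$ in $\mathcal C$ onto those of $N$ in $\mathcal C\odot P$. By (2), there is a step between two configurations iff there is one between their images. Thus paths project and lift. Finally, $[P,G']\psi_j$ holds in $w$ iff $\psi_j$ holds in $w\odot G'$. ∎

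Let $\mathbf{SC}^{\odot}_{\mathcal K}$ be the closure, under propositional reasoning, of the theorems of $\mathbf{SC}_{\mathcal K}$ in $\mathcal L_{\mathrm{aut}}$ and the following axioms: $\varphi\Leftrightarrow\varphi'$, whenever $\varphi'$ results from $\varphi$ by replacing one occurrence of a left-hand side in Proposition 24 with its right-hand side.

**Theorem 25.** *The system $\mathbf{SC}^{\odot}_{\mathcal K}$ is sound for $\mathcal K$ and complete for the finite models of $\mathcal K$. Its set of theorems is decidable.*

*Proof.* Updates of local models are local, so the replacements are sound at any depth.

If $\theta$ contains no update, structural induction on $\theta$ shows that the replacements turn $[P,G]\theta$ into a formula of $\mathcal L_{\mathrm{aut}}$. Removing innermost updates first, we can compute, for every formula, a provably equivalent formula of $\mathcal L_{\mathrm{aut}}$. Theorems 19 and 23 apply to the latter. ∎

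## 8 Conclusion

The logics of [10] remain complete when common distributed knowledge is added and only finite models are allowed. The same holds for local models. In all six classes, the worst-case size of a smallest model is $2^{\Theta(|\varphi|)}$ once there are two agents, and the upper bound does not depend on the number of agents.

Some questions remain. For formulas with updates, our size bound applies to the static translation, which can be much longer, and we do not claim that it is optimal. The guards of our automata only test which agents are alive. Lemma 16 uses this restriction, and we do not know the optimal model size when arbitrary formulas are allowed as guards. Finally, we have not treated unbounded iteration of a communication pattern, which would be a natural step towards the temporal logic suggested in [10].
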